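\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\M}{\mathcal M(\Omega)}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{A short proof of the quantitative inequality for the eigenvalue of a Schr\"odinger operator in the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Among potentials $0\leq V\leq 1$ of given mass in a ball, the first Dirichlet eigenvalue $\lambda(V)$ of $-\Delta-V$ is smallest at the characteristic function $V^*$ of a concentric ball. Mazari proved in dimension two that $\lambda(V)-\lambda(V^*)\geq C\|V-V^*\|_{L^1}^2$. We give a short proof of this inequality, valid in every dimension $n\geq 2$. It rests on one test function: we subtract a fixed radial function from the eigenfunction, rearrange what is left, and add the radial function back. No shape derivative, auxiliary optimization problem or compactness argument is needed.
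\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Structure of the paper}
Sections \ref{Ss:Setting} and \ref{Ss:Results} describe the problem, the theorem and the idea of its proof. Section \ref{Ss:Biblio} reviews earlier work and identifies the ingredients we take from it. The theorem is proved, in three steps, in Section \ref{Se:Proof}. Section \ref{Se:Conclusion} discusses sharpness and the scope of the method.

\subsection{Mathematical setting}\label{Ss:Setting}
Let $\Om=\B(0;R)\subset\R^n$ with $n\geq2$. For $V\in L^\infty(\Om)$, the first Dirichlet eigenvalue of $-\Delta-V$ is
\begin{equation}\label{Eq:Rayleigh}
\lambda(V)=\min\left\{\int_\Om|\nabla u|^2-\int_\Om Vu^2\,:\ u\in W^{1,2}_0(\Om),\ \int_\Om u^2=1\right\}.
\end{equation}
It is simple, and we write $u_V$ for the non-negative minimizer, so that
\begin{equation}\label{Eq:Eigen}
-\Delta u_V=(\lambda(V)+V)u_V\ \text{ in }\Om,\qquad \int_\Om u_V^2=1.
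\end{equation}
Given $V_0\in(0;1)$, the admissible class is
\[
\M:=\left\{V\in L^\infty(\Om)\,:\ 0\leq V\leq 1,\ \int_\Om V=V_0|\Om|\right\},
\]
and we are interested in the stability of the problem
\begin{equation}\label{Eq:Pv}
\min_{V\in\M}\lambda(V).
\end{equation}

\subsection{Main results}\label{Ss:Results}

\subsubsection{Notations}
We let $\B^*=\B(0;r^*)$ be the centered ball of volume $V_0|\Om|$, and $V^*:=\chi_{\B^*}$. Note that $0<r^*<R$. The perimeter of $\Om$ is denoted by $P$, and $\Lambda:=\lambda(0)>0$ is the first eigenvalue of the Dirichlet Laplacian. The space $W^{1,2}_0(\Om)$ is equipped with
\[
\langle f,h\rangle:=\int_\Om\left(\nabla f\cdot\nabla h+fh\right),\qquad \|f\|^2:=\langle f,f\rangle .
\]
For $f\geq0$, the Schwarz rearrangement $f^\#$ is the radial non-increasing function on $\Om$ such that $|\{f^\#>t\}|=|\{f>t\}|$ for all $t\geq0$.

\subsubsection{Quantitative inequality}
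It is classical that $V^*$ solves \eqref{Eq:Pv}. For $n=2$, the following refinement is the main theorem of \cite{Mazari}.

\begin{theorem}\label{Th:Quanti}
Let $n\geq 2$. There is a constant $C=C(n,R,V_0)>0$ such that
\[
\forall V\in\M,\qquad \lambda(V)-\lambda(V^*)\geq C\,\|V-V^*\|_{L^1(\Om)}^2 .
\]
\end{theorem}

\subsubsection{A remark on the proof}
The usual proof that $V^*$ is optimal takes $u_V^\#$ as a test function for $\lambda(V^*)$. It gives no usable remainder, because the rearrangement inequalities are then applied to an unknown function. We use instead
\[
U:=(u_V-\e w)^\#+\e w,\qquad\text{where}\quad w(x):=e^{R^2}-e^{|x|^2},
\]
and where $\e>0$ is a constant such that $u_V\geq\e w$ for all admissible $V$. The function $w$ decreases with $|x|$, while $-\Delta w+w$ increases with $|x|$. Because of this, when the Rayleigh quotient of $U$ is expanded, the classical, non-quantitative rearrangement inequalities take care of every term that contains $u_V-\e w$. What is left is the explicit quantity $\e^2\int_\Om(V^*-V)w^2$, which is easy to estimate.

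\subsection{Bibliographical references}\label{Ss:Biblio}

\subsubsection{Quantitative spectral inequalities}

\paragraph{Quantitative estimates for optimal potentials.}
Stability under $L^p$ constraints on the potential was studied by Carlen, Frank and Lieb \cite{CFL} and by Brasco and Buttazzo \cite{BB}. For the class $\M$, Mazari's proof \cite{Mazari} minimizes $\lambda$ at a fixed $L^1$ distance from $V^*$. It compares the minimizer either with a radial potential or with a normal deformation of $\B^*$, and the second case requires the coercivity and the continuity of the shape Hessian. Mazari and Ruiz-Balet \cite{MRB} replaced this dichotomy with a quantitative bathtub principle. They obtained the inequality in general domains, assuming that the optimal sets are regular and that the shape Hessian is coercive. Chambolle, Mazari-Fouquer and Privat \cite{CMP} established such coercivity for large volume constraints.

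\paragraph{Quantitative rearrangement inequalities.}
For the Poisson equation in a ball, a sharp quantitative Talenti inequality was proved by Acampora and Lamboley \cite{AL} when the source is a characteristic function. Acampora, Lamboley and Mazari-Fouquer \cite{ALM} extended it to bounded sources and general domains, without shape derivatives. They test the equation against the torsion function, which in a ball bounds the Talenti deficit from below by a difference of second moments. Earlier, Yan and Yao \cite{YY} reduced the stability of interaction energies to that of the second moment, by splitting a quadratic part off the kernel and applying the Riesz inequality to the rest.

\paragraph{Relation with the present proof.}
The works \cite{ALM,YY} are the closest to ours in spirit: in both, a deficit is reduced to an integral against an explicit radial weight. Here the splitting is performed on the eigenfunction itself. We have not found the resulting test function in the literature, and Step 2 below, where it is used, is the contribution of this paper. The other two steps are standard, and are proved in full. Step 1 is a uniform Hopf lemma, in the spirit of \cite[Lemma 3.2]{BC}. Step 3 is a quantitative bathtub principle for a radial weight; for results of this kind see \cite{CF,Lemou,MRB,SV}.

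\subsubsection{Mathematical biology}
In the logistic-diffusive model, $V$ describes a distribution of resources, and the population persists exactly when $\lambda(V)<0$; see \cite{CC}. Theorem \ref{Th:Quanti} thus measures the cost of placing resources away from their best location. We make no assumption on the sign of $\lambda(V)$.

\section{Proof of Theorem \ref{Th:Quanti}}\label{Se:Proof}

\subsection{Background on \eqref{Eq:Pv} and structure of the proof}
If $0\leq V\leq1$, then \eqref{Eq:Rayleigh} gives
\begin{equation}\label{Eq:Bounds}
0<\Lambda\leq 1+\lambda(V)\leq\Lambda+1 .
\end{equation}
We quote two textbook results.
\begin{itemize}
\item \emph{The P\'olya--Szeg\H{o} inequality} \cite[Chapter 2]{Kesavan}. If $0\leq f\in W^{1,2}_0(\Om)$, then $f^\#\in W^{1,2}_0(\Om)$ and $\int_\Om|\nabla f^\#|^2\leq\int_\Om|\nabla f|^2$.
\item \emph{The Harnack inequality} \cite[Theorem 8.20 and Corollary 8.21]{GT}. For $0<\rho<R$ and $K>0$, there is $H=H(n,R,\rho,K)$ such that every non-negative weak solution $u\in W^{1,2}(\Om)$ of $-\Delta u=qu$ with $|q|\leq K$ satisfies $\sup_{\B(0;\rho)}u\leq H\inf_{\B(0;\rho)}u$.
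\end{itemize}
We also need the Hardy--Littlewood inequality in the following form. Its short proof is recalled in Appendix \ref{An:HL}.

\begin{lemma}\label{Le:HL}
For all non-negative $f,h\in L^2(\Om)$ and all $V\in\M$,
\[
\int_\Om fh\leq\int_\Om f^\#h^\#\qquad\text{and}\qquad\int_\Om Vfh\leq\int_\Om V^*f^\#h^\# .
\]
\end{lemma}

The function $w(x)=e^{R^2}-e^{|x|^2}$ belongs to $W^{1,2}_0(\Om)$ and satisfies $w=w^\#$. Moreover,
\begin{equation}\label{Eq:g}
g:=-\Delta w+w=e^{R^2}+\left(4|x|^2+2n-1\right)e^{|x|^2}
\end{equation}
is an increasing function of $|x|$. The three steps are the following.
\begin{enumerate}
\item We find $\e>0$, independent of $V$, such that $u_V\geq\e w$.
\item We deduce that $\lambda(V)-\lambda(V^*)\geq\e^2\int_\Om(V^*-V)w^2$.
\item We bound this integral from below by a multiple of $\|V-V^*\|_{L^1}^2$.
\end{enumerate}

\subsection{Step 1: A uniform lower bound on the eigenfunctions}

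\begin{lemma}\label{Le:Hopf}
There is $\e=\e(n,R)>0$ such that $u_V\geq\e w$ in $\Om$ whenever $0\leq V\leq1$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{Le:Hopf}]
Write $u=u_V$, and fix $\rho\in(0;R)$ with $(R-\rho)^2(\Lambda+1)\leq\frac12$. For $\varphi\in C_c^\infty(\Om)$, $|\theta|=1$ and $\rho<r<R$, the Cauchy--Schwarz inequality gives
\[
r^{n-1}\varphi(r\theta)^2\leq(R-\rho)\int_\rho^R|\nabla\varphi(s\theta)|^2s^{n-1}\,ds .
\]
We integrate in $r$ and $\theta$ and argue by density. Since $\int_\Om|\nabla u|^2=\lambda(V)+\int_\Om Vu^2\leq\Lambda+1$, we obtain
\[
\int_{\Om\setminus\B(0;\rho)}u^2\leq(R-\rho)^2\int_\Om|\nabla u|^2\leq\frac12 .
\]
Hence $\sup_{\B(0;\rho)}u^2\geq 1/(2|\Om|)$. As $|\lambda(V)+V|\leq\Lambda+1$, the Harnack inequality provides $m=m(n,R)>0$ such that $u\geq m$ in $\B(0;\rho)$.

Next, choose $\alpha>0$ with $4\alpha^2\rho^2\geq2n\alpha+1$, and consider Hopf's barrier $b(x):=e^{-\alpha|x|^2}-e^{-\alpha R^2}$. For $\rho\leq|x|<R$,
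\[
-\Delta b+b\leq\left(1+2n\alpha-4\alpha^2|x|^2\right)e^{-\alpha|x|^2}\leq0 ,
\]
whereas $-\Delta u+u=(1+\lambda(V)+V)u\geq0$ in $\Om$ by \eqref{Eq:Bounds}. Since $b\leq1$, the function $\psi:=(mb-u)_+\in W^{1,2}_0(\Om)$ vanishes in $\B(0;\rho)$. Therefore $\|\psi\|^2=\langle mb-u,\psi\rangle\leq0$, that is, $u\geq mb$ in $\Om$. Finally,
\[
b\geq\alpha e^{-\alpha R^2}(R^2-|x|^2)\qquad\text{and}\qquad w\leq e^{R^2}(R^2-|x|^2),
\]
so we may take $\e:=m\alpha e^{-(\alpha+1)R^2}$.
\end{proof}

\subsection{Step 2: Rearrangement of $u_V-\e w$}

\begin{proposition}\label{Pr:Main}
With $\e$ given by Lemma \ref{Le:Hopf},
\[
\forall V\in\M,\qquad\lambda(V)-\lambda(V^*)\geq\e^2\int_\Om(V^*-V)w^2 .
\]
\end{proposition}

\begin{proof}[Proof of Proposition \ref{Pr:Main}]
By Lemma \ref{Le:Hopf}, we can write
\[
u:=u_V=v+\e w\qquad\text{with}\quad 0\leq v\in W^{1,2}_0(\Om).
\]
We set $U:=v^\#+\e w\in W^{1,2}_0(\Om)$ and compare $U$ with $u$ by expanding squares. Recall that $v$ and $v^\#$ have the same $L^1$ and $L^2$ norms.

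\medskip
\noindent\emph{The $W^{1,2}$ norm.} The function $h:=\sup_\Om g-g$ is non-negative, and $h=h^\#$ by \eqref{Eq:g}. Integrating by parts and using Lemma \ref{Le:HL},
\[
\langle w,v-v^\#\rangle=\int_\Om g\,(v-v^\#)=\int_\Om h\,(v^\#-v)\geq0 .
\]
Together with the P\'olya--Szeg\H{o} inequality, this gives
\begin{equation}\label{Eq:A}
\|u\|^2-\|U\|^2=\|v\|^2-\|v^\#\|^2+2\e\langle w,v-v^\#\rangle\geq0 .
\end{equation}

\noindent\emph{The $L^2$ norm.} Since $w=w^\#$, Lemma \ref{Le:HL} gives
\begin{equation}\label{Eq:B}
\int_\Om U^2=\int_\Om u^2+2\e\int_\Om w\,(v^\#-v)\geq1 .
\end{equation}

\noindent\emph{The potential term.} By Lemma \ref{Le:HL}, applied to the pairs $(v,v)$ and $(v,w)$,
\begin{align}
\int_\Om V^*U^2&=\int_\Om V^*(v^\#)^2+2\e\int_\Om V^*v^\#w+\e^2\int_\Om V^*w^2\notag\\
&\geq\int_\Om Vv^2+2\e\int_\Om Vvw+\e^2\int_\Om V^*w^2\notag\\
&=\int_\Om Vu^2+\e^2\int_\Om(V^*-V)w^2 .\label{Eq:C}
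\end{align}

\noindent Since $1+\lambda(V^*)>0$, we conclude that
\begin{align*}
1+\lambda(V^*)&\leq(1+\lambda(V^*))\int_\Om U^2&&\text{by \eqref{Eq:B}}\\
&\leq\|U\|^2-\int_\Om V^*U^2&&\text{by \eqref{Eq:Rayleigh}}\\
&\leq\|u\|^2-\int_\Om Vu^2-\e^2\int_\Om(V^*-V)w^2&&\text{by \eqref{Eq:A} and \eqref{Eq:C}}\\
&=1+\lambda(V)-\e^2\int_\Om(V^*-V)w^2 .&&\qedhere
\end{align*}
\end{proof}

\subsection{Step 3: Conclusion of the proof of Theorem \ref{Th:Quanti}}
Let $V\in\M$, and set
\[
\delta:=\|V-V^*\|_{L^1(\Om)},\qquad\mathcal D(V):=\int_\Om|V-V^*|\,\big||x|-r^*\big|\,dx .
\]
Let $w_*:=e^{R^2}-e^{(r^*)^2}>0$ be the value of $w$ on $\partial\B^*$. Both $V^*-V$ and $w^2-w_*^2$ are non-negative in $\B^*$ and non-positive outside, and
\[
|w^2-w_*^2|\geq w_*\big|e^{|x|^2}-e^{(r^*)^2}\big|\geq w_*\big||x|^2-(r^*)^2\big|\geq w_*r^*\big||x|-r^*\big| .
\]
As $V^*-V$ has zero integral, it follows that
\begin{equation}\label{Eq:Weight}
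\int_\Om(V^*-V)w^2=\int_\Om|V-V^*|\,|w^2-w_*^2|\geq w_*r^*\,\mathcal D(V).
\end{equation}
The shell $\{x\in\Om:\ ||x|-r^*|<t\}$ has volume at most $2Pt$. Take $t=\delta/(4P)$. Since $|V-V^*|\leq1$, the integral of $|V-V^*|$ outside this shell is at least $\delta/2$, whence
\begin{equation}\label{Eq:Shell}
\mathcal D(V)\geq t\,\frac\delta2=\frac{\delta^2}{8P}.
\end{equation}
Proposition \ref{Pr:Main}, \eqref{Eq:Weight} and \eqref{Eq:Shell} give
\[
\lambda(V)-\lambda(V^*)\geq\frac{\e^2w_*r^*}{8P}\,\|V-V^*\|_{L^1(\Om)}^2 ,
\]
which is Theorem \ref{Th:Quanti}.\hfill$\square$

\section{Concluding remarks}\label{Se:Conclusion}

\subsection{Sharpness}
The proof identifies the deficit up to multiplicative constants: for all $V\in\M$,
\begin{equation}\label{Eq:TwoSided}
\e^2w_*r^*\,\mathcal D(V)\leq\lambda(V)-\lambda(V^*)\leq L\,\mathcal D(V),
\end{equation}
where $L$ is the Lipschitz constant of $u_{V^*}^2$, which is finite by elliptic regularity. The lower bound was proved above. For the upper bound, note that $u_{V^*}$ is radial because $\lambda(V^*)$ is simple. Denote by $a$ its value on $\partial\B^*$. Testing \eqref{Eq:Rayleigh} with $u_{V^*}$ gives
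\[
\lambda(V)-\lambda(V^*)\leq\int_\Om(V^*-V)\left(u_{V^*}^2-a^2\right)\leq L\,\mathcal D(V).
\]

Now consider the annular competitors of \cite{Mazari}: for small $s>0$, let $r_\pm^n=(r^*)^n\pm s$ and
\[
V_s:=\chi_{\{|x|<r_-\}}+\chi_{\{r^*<|x|<r_+\}}\in\M .
\]
Then $\|V_s-V^*\|_{L^1}$ is proportional to $s$, and $\mathcal D(V_s)=O(s^2)$. By \eqref{Eq:TwoSided}, the exponent $2$ in Theorem \ref{Th:Quanti} cannot be lowered.

\subsection{Other constraints and other domains}
Lemma \ref{Le:Hopf} does not involve the mass of $V$. Furthermore, applying Lemma \ref{Le:HL} to $\chi_{\{V>t\}}$ and integrating in $t$ gives $\int_\Om Vfh\leq\int_\Om V^\#f^\#h^\#$. Step 2 therefore also proves that
\[
\lambda(V)-\lambda(V^\#)\geq\e^2\int_\Om(V^\#-V)w^2\qquad\text{whenever }0\leq V\leq1,
\]
which is a stability estimate within the class of rearrangements of a given potential. On the other hand, the argument depends on $\Om$ being a ball. It does not recover the results of \cite{CMP,MRB} in general domains.

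\appendix

\section{Proof of Lemma \ref{Le:HL}}\label{An:HL}
Let $0\leq W\leq1$, and let $B\subset\Om$ be the centered ball of volume $\int_\Om W$. By the layer-cake formula,
\begin{align*}
\int_\Om Wfh&=\int_0^\infty\!\!\int_0^\infty\left(\int_{\{f>s\}\cap\{h>t\}}W\right)ds\,dt\\
&\leq\int_0^\infty\!\!\int_0^\infty\min\big(|B|,\,|\{f>s\}|,\,|\{h>t\}|\big)\,ds\,dt=\int_Bf^\#h^\# .
\end{align*}
The last equality holds because $B$, $\{f^\#>s\}$ and $\{h^\#>t\}$ are concentric balls, so that their intersection is the smallest of them. The choices $W=1$ and $W=V$ give the two inequalities.\hfill$\square$

\end{document}
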